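\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{top}}

\title{Braid groups in parabolic Hecke algebras and applications to Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
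The braid group on $d$ strands maps to the parabolic Hecke algebra of the composition $(k,\dots,k)$. For generic $q$, we decompose the resulting representations and find all isomorphisms between their constituents, up to a summand which factors through the usual Hecke algebra. There are exactly two sources of coincidences: duality, and a hidden action of $\gl_2$. This gives a corrected form of the Kwon--Lusztig conjecture on quantum Weyl groups. We also treat the pure braid group for arbitrary compositions. We then show that the Zariski closure of the braid group contains a product of special linear groups, one for each constituent on which a generator has at least three eigenvalues. Finally, the $R$-matrices generate the centraliser of $U_q(gl_N)$ in $(S_q^kV)^{\otimes d}$ once $d$ exceeds an explicit bound, which is sharp for $N\geq3$ and $k\neq3$.
\end{abstract}

\section{Introduction}

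Let $\mu=(\mu_1,\dots,\mu_d)$ be a composition of $n$, with $q$-symmetriser $e_\mu$ in the Hecke algebra $H(S_n)$. The parabolic, or fused, Hecke algebra $H^\mu(S_n)=e_\mu H(S_n)e_\mu$ comes with a surjection
\begin{equation}\label{SW}
H^\mu(S_n)\to\End_{U_q(gl_N)}\bigl(S_q^{\mu_1}V\otimes\dots\otimes S_q^{\mu_d}V\bigr),
\end{equation}
where $V$ is the vector representation \cite{CP23}. Guilhot and Poulain d'Andecy \cite{GP26} construct Kazhdan--Lusztig bases of this algebra and use them to study the kernel of (\ref{SW}).

The usual Hecke algebra has a further basic feature. It is generated by the braid group, and the size of the image of that group is known \cite{FLW02,Mar07}. The braid group on $d$ strands still maps to $H^\mu(S_n)$ when $\mu$ is constant, and the pure braid group does so for every $\mu$. But braids no longer generate the algebra. Cramp\'e and Poulain d'Andecy raise in \cite{CP23} the problem of understanding the subalgebra they do generate, and its images under (\ref{SW}). This problem is the subject of the present paper. For $N=2$ and constant $\mu$, the image is the whole centraliser \cite{LZ06}.

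The problem has an older form. By Howe duality, the irreducible representations of $H^\mu(S_n)$ are weight spaces of simple $U_q(gl_d)$-modules, and braids act through the quantum Weyl group \cite{Tol02}. Kwon \cite{Kwo96} proved that zero weight spaces are irreducible under the braid group for $d=3$, and he and Lusztig conjectured the same for all $d$. Knutson and Procesi asked the infinitesimal version of the question for arbitrary weight spaces. Millson and Toledano Laredo \cite{MT05} answered it positively for $d=3$, and disproved the conjecture for $d\geq4$: the Chevalley involution splits the zero weight space of most self-dual modules. They also listed the self-dual modules whose zero weight space is irreducible. We know of no earlier description of the constituents in general.

Duality is already visible for $\mu=(2,2,2)$. The shapes $(3,3)$ and $(4,1,1)$ give the same character of the braid group, which spans only $20$ of the $21$ dimensions of the algebra. One might expect duality to explain everything, but it does not. For $\mu=(4,4,4,4,4)$, the shape $(7,5,5,3)$ is not self-dual and gives a reducible representation.

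\paragraph{Content of the paper.} The parameter $q$ is generic throughout. When $\mu=(k,\dots,k)$, we subtract $k$ from each of the $d$ parts of a shape. This gives a weight $\la$ of sum zero, and a representation $W_\la$ of the braid group. We call \emph{Hecke part} of $W_\la$ the largest summand on which a generator has only its two eigenvalues of lowest spin. It is a module over a usual Hecke algebra, and for given $d$ it vanishes for all but finitely many $\la$. Our main results are the following.
\begin{itemize}
\item We decompose the complement of the Hecke part for every $d$ and $\la$, and find all isomorphisms between constituents (Theorem \ref{theo-main}). If $\la_2\geq2$ or $\la_{d-1}\leq-2$, duality is the only source of reducibility or of isomorphisms. The other weights are governed by an action of $\gl_2$ commuting with the braids, and they can have arbitrarily many constituents.
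\item If $\mu$ is not constant, the pure braid group acts irreducibly, and without coincidences, on every weight space interior to its weight polytope (Theorem \ref{theo-nonconstant}). The other weight spaces are tensor products of smaller ones.
\item The Zariski closure of the braid group contains $\prod SL(M)$, over all the distinct constituents $M$ on which a generator has at least three eigenvalues (Theorem \ref{theo-Zariski}).
\item For $k\geq2$ and $N\geq3$, the $R$-matrices generate $\End_{U_q(gl_N)}((S^k_qV)^{\otimes d})$ for all large $d$. For $k\geq4$ this holds for $d>2N$ and fails for $d=2N$ (Theorem \ref{theo-FFT}).
\end{itemize}
We do not compute the multiplicities inside the Hecke part, and we do not identify the exceptional values of $q$.

Several ideas come from earlier work. Gelfand--Tsetlin branching and the Chevalley involution are used for this problem in \cite{MT05}. The passage from infinitesimal braids to Zariski closures follows Marin \cite{Mar07}. The $\gl_2$-symmetry is a Howe dual form of the outer symmetry of the $\mathfrak{psu}(1,1|2)$ spin chain studied by Beisert and Zwiebel \cite{BZ07}.

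\paragraph{Organisation.} Section \ref{sec-prel} reduces the problem to an algebra of Casimir operators. Non-constant compositions are treated in Section \ref{sec-nonconstant}, and constant ones in Section \ref{sec-constant}. Section \ref{sec-SW} contains the applications.

\section{Preliminaries and notations}\label{sec-prel}

\subsection{Braids and the Casimir algebra}

A \emph{weight of length $d$} is a weakly decreasing $\la\in\mathbb{Z}^d$. Let $L_\la$ be the simple $\gl_d$-module of highest weight $\la$, and $W_\la^\mu$ its weight space for $\mu\in\mathbb{Z}^d$. For $S\subset\{1,\dots,d\}$, let $\cB_S$ be the centraliser of the diagonal matrices in $U(\gl_S)$, and put $\cB=\cB_{\{1,\dots,d\}}$. The non-zero $W_\la^\mu$, for fixed $\mu$, are simple and pairwise non-isomorphic $\cB$-modules.

The \emph{Casimir algebra} $\cA\subset\cB$ is generated by the elements
\[\kappa_{ij}=\tfrac12(E_{ij}E_{ji}+E_{ji}E_{ij})\qquad(i\neq j).\]
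They are self-adjoint for the contravariant Hermitian form. So all modules below are semisimple, and the adjoint of a module map is a module map. Permuting $\mu$, or adding the same constant to all entries of $\la$ and $\mu$, changes nothing essential.

Put $\Bbbk=\C((\hbar))$ and $q=e^\hbar$. Let $\Gamma$ be the braid group on $d$ strands if $\mu$ is constant, and the pure braid group otherwise. Let $\fL$ be the Lie algebra of operators generated by the $\kappa_{ij}$ on $\bigoplus_\la W^\mu_\la$, the sum being over the partitions $\la$ of $n$ with at most $d$ rows.

\begin{prop}\label{prop-DK}
Over $\Bbbk$ there is an isomorphism $H^\mu(S_n)\cong\bigoplus_\la\End(W_\la^\mu)\otimes\Bbbk$, under which (\ref{SW}) retains the partitions with at most $N$ rows. The span of $\Gamma$ is the image of $\cA\otimes\Bbbk$, and the Lie algebra of the Zariski closure of $\Gamma$ contains $[\fL,\fL]\otimes\Bbbk$.
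\end{prop}
\begin{proof}
The map (\ref{SW}) is bijective for $N\geq d$, and in general retains the stated partitions \cite{CP23}. The Drinfeld--Kohno theorem \cite[Ch.~XIX]{Kas95} identifies its target with the classical centraliser tensored with $\Bbbk$, so that $\Gamma$ acts by the monodromy of the Knizhnik--Zamolodchikov connection. By Howe duality \cite{How95}, the multiplicity spaces are the $W^\mu_\la$, and the residues are $\Omega_{ij}=\kappa_{ij}-\frac12(\mu_i+\mu_j)$.

Let $\fL'$ be the Lie algebra generated by the $\Omega_{ij}$. The standard generators of the pure braid group act by $\exp(2\hbar\omega_{ij})$, with $\omega_{ij}\in\Omega_{ij}+\hbar\fL'[[\hbar]]$. For constant $\mu$, a braid generator acts by a flip times an element of $\exp(\hbar\fL'[[\hbar]])$, and the flip is a polynomial in $\kappa_{i,i+1}$. The first claim follows by Nakayama's lemma.

If a polynomial vanishes on $\exp(2r\hbar\omega_{ij})$ for all integers $r$, it vanishes identically in $r$, since each coefficient in $\hbar$ is a polynomial in $r$. So $\omega_{ij}$ lies in the Lie algebra of the closure, and these elements generate $\fL'\otimes\Bbbk$.
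\end{proof}

From now on we work with $\cA$, over $\C$.

\subsection{Gelfand--Tsetlin patterns}

We write $\nu\prec\la$ if $\la_{i+1}\leq\nu_i\leq\la_i$ for all $i$, where $\nu$ has length $d-1$. A \emph{pattern} is a chain of such weights, called its rows. Two vectors are \emph{adjacent} if they differ by some $\ep_a-\ep_b$, where the $\ep_a$ are the unit vectors. A \emph{box} is a product of integer intervals. Its points of given sum form a connected graph for adjacency.

The module $L_\la$ has an orthonormal basis $\xi_\Lambda$ indexed by the patterns with top row $\la$ \cite{Mol06}. The element $E_{m,m+1}$ adds $1$ to one entry of the row of length $m$, with a positive coefficient whenever the result is a pattern. Hence $\kappa_{m,m+1}$ has non-negative entries and changes only that row. An off-diagonal entry is positive exactly when the two rows are adjacent.

The element $\sum_{i,j\leq m}E_{ij}E_{ji}$ acts on a weight space as an element of $\cA$. If $\nu$ is the row of length $m$, its eigenvalue is $c(\nu)=\sum_i\nu_i(\nu_i+m+1-2i)$. In particular, a non-zero $\cA$-map $W_\la^\mu\to W^\mu_{\la'}$ forces $c(\la)=c(\la')$. The function $c$ is strictly increasing for the dominance order, and
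\begin{equation}\label{gap}
c(\nu+\ep_a-\ep_b)=c(\nu)+2(\nu_a-a)-2(\nu_b-b)+2 .
\end{equation}
So $c$ separates the neighbours $\nu+\ep_a-\ep_b$ with $a$ fixed, and also those with $b$ fixed.

\paragraph{Duality.} Put $\la^*=(-\la_d,\dots,-\la_1)$, and apply this to each row to define $\Lambda^*$. The automorphism $\Theta:E_{ij}\mapsto(-1)^{i+j+1}E_{ji}$ fixes $\cA$. It is implemented by an isometry $\theta:L_\la\to L_{\la^*}$, which preserves the lines of the Gelfand--Tsetlin bases. By positivity of the coefficients we can normalise it so that $\theta\xi_\Lambda=\xi_{\Lambda^*}$. It restricts to an $\cA$-isomorphism between zero weight spaces.

\section{Non-constant compositions}\label{sec-nonconstant}

Order $\mu$ decreasingly. We call $\la$ \emph{interior} if $\la_1+\dots+\la_r>\mu_1+\dots+\mu_r$ for $1\leq r<d$. If equality holds for some $r$, then $W_\la^\mu$ is a tensor product of weight spaces for $\gl_r$ and $\gl_{d-r}$, and the $\kappa_{ij}$ with $i\leq r<j$ are scalars.

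\begin{theo}\label{theo-nonconstant}
Let $\mu$ be non-constant and $\la$ interior. Every $\cA$-map $W^\mu_\la\to W^\mu_{\la'}$ is a scalar if $\la'=\la$, and is zero otherwise.
\end{theo}

\subsection{Three strands}

If $\la_r\geq x\geq\la_{r+1}$, let $\la^{(x)}$ be obtained from $\la$ by replacing $\la_r,\la_{r+1}$ with the single entry $\la_r+\la_{r+1}-x$. Among the $\nu\prec\la$ of sum $|\la|-x$, it is the largest for dominance. So $\la^{(\mu_i)}$ is the largest label in the restriction of $W_\la^\mu\neq0$ to $\cB_S$, where $S$ is the complement of $\{i\}$.

\begin{lemm}\label{lem-merge}
Suppose that $\la\neq\la'$, $c(\la)=c(\la')$ and $\la^{(x)}=\la'^{(x)}$. Up to exchanging $\la$ and $\la'$, they agree outside three positions $r,r+1,r+2$, and
\[\la_{r+1}<x<\la'_{r+1},\qquad\la'_r=\la_r+\la_{r+1}-x,\qquad\la_{r+2}=\la'_{r+1}+\la'_{r+2}-x .\]
\end{lemm}
\begin{proof}
Choose the merging positions $r\leq r'$ with $r'-r$ minimal. If $r=r'$, the weights differ in two entries only, so they are comparable and $c$ separates them. Hence $r<r'$, and minimality gives $\la_{r+1}<x<\la'_{r'}$. If $r'\geq r+2$, then $x>\la_{r+2}=\la'_{r+1}>x$. So $r'=r+1$, and the formulas follow.
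\end{proof}

Let $z_r^S$ be the central element $\mathrm{tr}(E^r)$ of $U(\gl_S)$, and write $z_r$ when $S=\{1,\dots,d\}$.

\begin{prop}\label{prop-three}
(a) For $d=3$, every non-zero $W_\la^\mu$ is a simple $\cA$-module (see also \cite{MT05}). Two of them with $\la\neq\la'$ are isomorphic only if $\mu$ is constant and, after normalising $\mu=0$, we have $\la'=\la^*$.

(b) For every $d$, the image of $\cB$ on a finite sum of spaces $W_\la^\mu$ is generated by $\cA$ and the $z_3^\Delta$, where $\Delta$ runs over the triples on which $\mu$ is constant.
\end{prop}
\begin{proof}
Let $d\geq3$, and let $\cB'$ be generated by the $\cB_S$ with $|S|=d-1$. We claim that $\cB$ is generated by $\cB'$ and $z_d$. The associated graded algebra of $\cB$ is generated by the cycles $x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ri_1}$ with distinct indices. That of $\cB'$ is a Poisson subalgebra containing the cycles of length less than $d$. The bracket of $x_{12}x_{21}$ with a cycle on $\{2,\dots,d\}$ is, up to sign, the difference of the two $d$-cycles obtained by inserting $1$ just before or just after $2$. So it contains all differences of $d$-cycles. The symbol of $z_d$ is $d$ times their sum, plus products of shorter cycles. This proves the claim, and shows that $W_\la^\mu$ is simple over $\cB'$.

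Suppose that $W_\la^\mu\cong W^\mu_{\la'}$ over $\cB'$, with $\la\neq\la'$. Lemma \ref{lem-merge} applies to each $x=\mu_i$.

If $d=3$, say with $\la_1>\la_1'$, it gives $\mu_i=\la_1+\la_2-\la_1'$ for all $i$. So $\mu$ is constant. For $\mu=0$ we get $\la_1'=\la_1^*$, and then $c$ forces $\la'=\la^*$. This proves (a), and (b) for $d=3$.

If $d\geq4$, then $\la$ and $\la'$ agree in some position. But $z_1,\dots,z_{d-1}\in\cB'$, so the polynomials $\prod_i(u-\la_i+i)$ and $\prod_i(u-\la'_i+i)$ differ by a constant. Having a common root, they are equal, a contradiction. So $\cB'$ and $\cB$ have the same image, and (b) follows by induction.
\end{proof}

\subsection{Four strands, and the general case}

\begin{lemm}\label{lem-four}
Let $\mu=(a,0,0,0)$ with $a>0$. The non-zero $W^\mu_\la$ are simple $\cA$-modules. If two of them with $\la\neq\la'$ are isomorphic, then $\la_1=\la_1'=a$.
\end{lemm}
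\begin{proof}
By Proposition \ref{prop-three}, $\cB_S$ acts through $\cA$ for each triple $S$ containing $1$. So does $z_3-z_3^{\{2,3,4\}}$, and simplicity follows. Isomorphic modules have the same restriction to $\cB_{\{1,2,3\}}$. Thus $\la$ and $\la'$ have the same predecessors $\nu$ of sum $a$ with $\nu_1\geq a$ and $\nu_3\leq0$. Apply Lemma \ref{lem-merge} with $x=0$.

If $r=1$, then $\la_1'=a-\la_3-\la_4>a$. The weight $(\la_1',\la_3-1,\la_4+1)$ precedes only $\la'$ if $\la_3'>\la_4$. Otherwise $(\la_1'-1,\la_3,\la_4+1)$ precedes only $\la$. So $r=2$ and $\la_1=\la_1'$.

Suppose $\la_1>a$. The weight $(\la_1-1,\la_2'+1,\la_4)$ precedes only $\la$ if $\la_1>\la_2$. Otherwise $(\la_1-1,\la'_2,\la_4+1)$ precedes only $\la'$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-nonconstant}]
Let $\phi$ be an $\cA$-map and $\Delta$ a triple on which $\mu$ is constant. By Proposition \ref{prop-three}, it suffices to show that $D=\phi z_3^\Delta-z_3^\Delta\phi$ vanishes. Let $Z\subset W_\la^\mu$ be the image of $D^*$, and fix $a\in\Delta$. Apply Lemma \ref{lem-four}, or its dual, to the restriction to $\gl_{\Delta\cup\{i\}}$. It shows that $Z$ is killed by $E_{ia}$ if $\mu_i>\mu_a$, and by $E_{ai}$ if $\mu_i<\mu_a$.

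Let $\mu_i>\mu_a=\mu_b$ with $b\notin\Delta$. The space $Z$ is stable under $\kappa_{ib}$, so for $v\in Z$ we have
\[0=E_{ia}E_{bi}E_{ib}v=-E_{ba}E_{ib}v .\]
The weight of $E_{ib}v$ has a smaller $b$-th than $a$-th coordinate, so $E_{ba}$ is injective on that weight space. Hence $E_{ib}v=0$. The dual statement holds for $\mu_i<\mu_a$.

Taking commutators, $Z$ is killed by all $E_{ij}$ with $\mu_i>\mu_a\geq\mu_j$, and by all those with $\mu_i\geq\mu_a>\mu_j$. At least one of these families spans the nilradical of a proper parabolic subalgebra. A non-zero vector of weight $\mu$ killed by it would contradict that $\la$ is interior. So $Z=0$.
\end{proof}

\section{Constant compositions}\label{sec-constant}

\subsection{Statement and first reductions}

We normalise $\mu=0$ and write $W_\la=W_\la^0$. In this section, the letters $\la,\nu,\sigma$ denote weights of sum zero. The eigenvalues of $\kappa_{ij}$ are $\ell(\ell+1)$, where the \emph{spin} $\ell$ is a non-negative integer. The transposition $(i\,j)$ acts by $(-1)^\ell$, so $S_d$ acts through $\cA$.

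The \emph{Hecke part} $W_\la^{H}$ is the subspace on which every $\kappa_{ij}$ has only the spins $0$ and $1$. It is stable under $S_d$, and $\kappa_{ij}=1-(i\,j)$ on it. So it is a submodule, whose constituents are simple $S_d$-modules. Since $c(\la)=2\sum_{i<j}\kappa_{ij}$ on $W_\la$,
\begin{equation}\label{heckebound}
W_\la^H\neq0\quad\Longrightarrow\quad c(\la)\leq2d(d-1).
\end{equation}
Let $M_\la$ be its orthogonal complement. The largest spin on $W_\la$ is $\tp(\la)=\min(\la_1,-\la_d)$. So $M_\la\neq0$ exactly when $\tp(\la)\geq2$, and then we call $\la$ \emph{large}.

A large weight is \emph{thick} if $\la_2\geq2$ or $\la_{d-1}\leq-2$, and \emph{thin} otherwise. The thin weights are
\[\la(h,a,b)=(h-a,\,1^a,\,0,\dots,0,\,(-1)^b,\,b-h),\qquad 0\leq a,b\leq h-2,\quad a+b\leq d-2 .\]

\begin{theo}\label{theo-main}
(a) Let $\la$ be thick. Every $\cA$-map $M_\la\to W_{\la'}$ is a linear combination of $\id$ (if $\la'=\la$) and $\theta$ (if $\la'=\la^*$). So $M_\la$ is simple if $\la\neq\la^*$, and otherwise its non-zero $\theta$-eigenspaces are simple.

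(b) There are pairwise non-isomorphic simple modules $U(h,a,b)$, indexed by the thin weights with $a\geq b$, such that
\[M_{\la(h,a,b)}\cong M_{\la(h,b,a)}\cong\bigoplus_{e=a}^{\min(a+b,\,h-2)}U(h,e,a+b-e).\]
\end{theo}

\paragraph{Truncation.} Let $P\in\cA$ be the projector onto the spins $\ell\geq2$ of $\kappa_{12}$, and put $\hW_\la=PW_\la$. A simple submodule is killed by $P$ exactly when it lies in the Hecke part. So the submodules of the $M_\la$, and the maps between them, correspond to those of the $P\cA P$-modules $\hW_\la$. We work with the latter.

A basis of $\hW_\la$ is given by the patterns whose row of length two is $(\ell,-\ell)$ with $\ell\geq2$. Only these patterns are considered from now on. Let $R_\la$ be the set of large $\nu\prec\la$. Restriction to $d-1$ strands gives $\hW_\la=\bigoplus_{\nu\in R_\la}\hW_\nu$. A submodule \emph{meets} $\nu$ if its projection to $\hW_\nu$ is non-zero.

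\begin{lemm}\label{lem-common}
Two adjacent large weights of length $m\geq3$ have a common large predecessor.
\end{lemm}
\begin{proof}
Let $\gamma$ be their coordinatewise maximum, which has sum $1$. The conditions on the predecessor define a non-empty box, whose lower corner has sum $\max(2,\gamma_2)+\gamma_3+\dots+\gamma_m$. This is at most $2-\gamma_1$ if $\gamma_2\geq1$, and at most $2+\gamma_m$ otherwise. So it is at most $0$. Dually, the upper corner has non-negative sum.
\end{proof}

\paragraph{The principal constituent.} By Lemma \ref{lem-common} and induction, the non-negative matrix of $P(\sum_m\kappa_{m,m+1})P$ on $\hW_\la$ is irreducible. Its Perron--Frobenius vector $u_\la$ has positive coordinates and a simple eigenvalue. It therefore generates a simple submodule $\hW_\la^0$, which we call \emph{principal}. The largest spin on $\hW^0_\la$ is $\tp(\la)$. Since $u_\la$ is not orthogonal to $u_\nu$, we have
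\begin{equation}\label{principal}
\text{the restriction of $\hW_\la^0$ contains a copy of $\hW_\nu^0$ for each $\nu\in R_\la$.}
\end{equation}

\begin{lemm}\label{lem-top}
Let $d\geq3$, $\tp(\la)=\tp(\la')=\ell\geq2$ and $\la_1\neq-\la_d$. Then $\hW_\la^0$ is the only simple submodule of $\hW_\la$ containing the spin $\ell$. If it embeds in $\hW_{\la'}$, then $\la'\in\{\la,\la^*\}$.
\end{lemm}
\begin{proof}
By duality we may assume $\la_d=\la_d'=-\ell$. The operator $E_{12}^\ell$ identifies the spin $\ell$ eigenspace of $\kappa_{12}$ with the weight space $(\ell,-\ell,0,\dots,0)$ of $L_\la$. Its second coordinate is the least possible. So this is the weight space $(\ell,0,\dots,0)$ of the simple $\gl_{\{1,3,\dots,d\}}$-module of highest weight $(\la_1,\dots,\la_{d-1})$, and $\kappa_{2a}=\ell/2$ on it. The elements $\kappa_{1a}+\kappa_{2a}$ and $\kappa_{ab}$, for $a,b\geq3$, commute with $E_{12}$. They thus realise the Casimir algebra of this $\gl_{d-1}$. The same holds for $\la'$. As $\la_1>\ell$, the highest weight is interior, and Theorem \ref{theo-nonconstant} applies.
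\end{proof}

\subsection{Thin weights and the hidden symmetry}

A direct computation gives $c(\la(h,a,b))=2h(d+h-1-a-b)$.

\begin{lemm}\label{lem-gl2}
If $1\leq b\leq a\leq h-3$, then $W_{\la(h,a+1,b-1)}$ embeds in $W_{\la(h,a,b)}$ as an $\cA$-module.
\end{lemm}
\begin{proof}
Realise $L_{(h-a,1^a)}$ as the polynomial $a$-forms on $\C^d$ of total degree $h$ killed by contraction with the Euler field. Put $\eta_i=dx_i/x_i$. The weight space for $\gamma\in\mathbb{N}^d$ is $x^\gamma\bigwedge^a\mathfrak{h}_\gamma$, where $\mathfrak{h}_\gamma$ is spanned by the $\eta_i-\eta_j$ with $\gamma_i,\gamma_j>0$. The Lie derivative is
\[E_{ij}(x^\gamma\omega)=x^{\gamma+\ep_i-\ep_j}(\gamma_j+X_{ij})\omega,\qquad X_{ij}=(\eta_i-\eta_j)\,\partial/\partial\eta_j .\]
The derivations $X_{ij}$ satisfy $X_{ij}^2=X_{ji}X_{ij}=-X_{ij}$.

Realise the dual of $L_{(h-b,1^b)}$ on the same kind of forms, with $E_{ij}$ acting by $-E_{ji}$. The zero weight space of the tensor product is the weight space $(a,b)$ for $\gl_2$ in
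\[Y=\bigoplus_{|\gamma|=h}{\textstyle\bigwedge}(\mathfrak{h}_\gamma\otimes\C^2).\]
On the summand $\gamma$ we have
\[\kappa_{ij}=E_{ji}E_{ij}\otimes1+1\otimes E_{ji}E_{ij}+\gamma_i-\gamma_j-E_{ij}\otimes E_{ij}-E_{ji}\otimes E_{ji}.\]
The operator $E_{ji}E_{ij}$ is a constant plus a derivation. So the sum of the first two terms commutes with $\gl_2$. The operator $X=X_{ij}\otimes1+1\otimes X_{ij}$ also commutes with $\gl_2$. Up to the shift of $\gamma$, we have $E_{ij}\otimes E_{ij}=\gamma_j^2+\gamma_jX+\frac12(X^2+X)$, and similarly for the last term. Hence $\cA$ commutes with $\gl_2$ on $Y$.

Now $L_{\la(h,a,b)}$ is the Cartan component of the tensor product. So $W_{\la(h,a,b)}$ is the eigenspace of $2\sum_{i<j}\kappa_{ij}$ for $c(\la(h,a,b))$, and this number depends only on $h$ and $a+b$. The lowering operator of $\gl_2$ is injective from weight $(a+1,b-1)$ to weight $(a,b)$, and gives the embedding.
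\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}(b)]
We take for $U(h,a,b)$ the principal constituent for $\la(h,a,b)$, and argue by induction on $d$. The case $d=2$ is clear.

These modules are pairwise non-isomorphic. If $a>b$, this is Lemma \ref{lem-top}. Among those with $a=b$ and given largest spin $\ell=h-a$, the value $c=2(\ell+a)(d-1+\ell-a)$ increases with $a$.

By Lemma \ref{lem-gl2}, the direct sum in (b) therefore embeds in $\hW_{\la(h,a,b)}$. It remains to compare their restrictions to $d-1$ strands. The set $R_{\la(h,a,b)}$ consists of the thin weights $\la(h',a-\delta,b-\delta')$ of length $d-1$, with $\delta,\delta'\in\{0,1\}$ and $h'\leq h-\max(\delta,\delta')$. By induction, such a weight contributes one copy of $U(h',a',b')$ precisely when
\[a'+b'=a+b-\delta-\delta'\qquad\text{and}\qquad a'\geq\max(a-\delta,b-\delta').\]
Put $e=a'+\delta$. Then $a\leq e\leq\min(a+b,h-2)$ and $\la(h',a',b')\prec\la(h,e,a+b-e)$. By (\ref{principal}), $U(h',a',b')$ occurs in the restriction of $U(h,e,a+b-e)$. For fixed $(h',a',b')$, distinct pairs $(\delta,\delta')$ give distinct $e$. So the embedding is surjective.
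\end{proof}

\subsection{Slices}

Let $d\geq4$ and $m=d-1$. Fix all rows of a pattern except the row $\nu$ of length $m$, and let $\sigma$ be the row of length $d-2$. Then $\nu$ runs over the \emph{slice} $\cS(\la,\sigma)$, the set of points of sum zero in the box $\prod_{i=1}^m[x_i,y_i]$, where
\[x_i=\max(\la_{i+1},\sigma_i),\qquad y_i=\min(\la_i,\sigma_{i-1}),\qquad\sigma_0=+\infty,\quad\sigma_m=-\infty .\]
We have $\{x_i,y_{i+1}\}=\{\la_{i+1},\sigma_i\}$, so the endpoints form the multiset $\la\cup\sigma$. Hence $t=\sum y_i=-\sum x_i$.

Two operators act on the span of the slice: $K=\kappa_{d-1,d}$, and the diagonal operator $Q$ with entries $c(\nu)$. The largest eigenvalue of $K$ is $t(t+1)$, because the whole box indexes a $\gl_2$-module of highest spin $t$.

\begin{lemm}\label{lem-slice}
(a) The span of a slice is generated under $K$ and $Q$ by the points with $\nu_2$ maximal.

(b) Let $\psi$ be a map from the span of $\cS=\cS(\la,\sigma)$ to that of $\cS'=\cS(\la',\sigma)$, intertwining $K$ and $Q$. Assume that $\cS$ has a point with $\nu_2\geq2$, and that $\psi_{\eta\nu}=0$ whenever $\eta\neq\nu$ and $\max(\eta_2,\nu_2)\geq2$. Then either $\psi=0$, or $\cS=\cS'$, $t=t'$ and $\psi$ is a scalar.
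\end{lemm}
\begin{proof}
(a) If $\nu_2$ is not maximal, some $\tilde\nu=\nu+\ep_2-\ep_b$ lies in the slice. By (\ref{gap}), $\nu$ is the only neighbour of $\tilde\nu$ with second coordinate $\nu_2$ and with $Q$-eigenvalue $c(\nu)$. So $\xi_\nu$ is obtained from $K\xi_{\tilde\nu}$, modulo points with larger second coordinate.

(b) If $\cS'$ has no point with $\nu_2\geq2$, then $\psi=0$ by (a). Otherwise, suppose that $\psi_{\eta\nu}=0$ whenever $\eta\neq\nu$ and $\max(\eta_2,\nu_2)\geq e$, for some $e\leq2$. Let $\nu_2=e-1\geq\eta_2$, $\eta\neq\nu$ and $c(\eta)=c(\nu)$. With $\tilde\nu$ as above, the $(\eta,\tilde\nu)$ entry of $\psi K=K'\psi$ reads $\psi_{\eta\nu}K_{\nu\tilde\nu}=0$. The same argument applies to the adjoint. By descending induction, $\psi$ is diagonal.

Let $\alpha_\nu$ be its entries, taken to be zero outside $\cS\cap\cS'$. For adjacent points,
\begin{equation}\label{twoterm}
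\alpha_{\tilde\nu}K_{\tilde\nu\nu}=K'_{\tilde\nu\nu}\alpha_\nu,\qquad\alpha_\nu K_{\nu\tilde\nu}=K'_{\nu\tilde\nu}\alpha_{\tilde\nu},
\end{equation}
where the entries of $K$ and $K'$ are symmetric, positive inside their slices, and zero outside. If $\psi\neq0$, connectedness gives $\cS=\cS'$ and makes $\alpha$ constant. Then $K=K'$, so $t=t'$.
\end{proof}

\begin{lemm}\label{lem-reach}
Let $d\geq4$, let $M\neq0$ be a submodule of $\hW_\la$, and let $e$ be the largest value of $\nu_2$ among the $\nu$ that it meets. If $e\leq1$, then $e$ is the largest value of $\nu_2$ on $R_\la$.
\end{lemm}
\begin{proof}
We use induction on $d$. Suppose that $R_\la$ has a larger value, so $\la_2>e$. Take $\nu$ met by $M$ with $\nu_2=e$. Let $\sigma$ be any weight met by the projection of $M$ to $\hW_\nu$. By Lemma \ref{lem-slice}(a), $\nu_2$ is maximal on $\cS(\la,\sigma)$. Since $y_2>e$, it follows that
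\begin{equation}\label{blocked}
\nu_i=x_i\quad\text{for all }i\neq2 .
\end{equation}
We will deduce that $\nu_1=\max(\la_2,2)$ and $\nu_i=\la_{i+1}$ for $i\geq3$. Then $\nu_2$ is maximal on $R_\la$, a contradiction.

If $m=3$, then $\hW_\nu$ is simple, so we may take $\sigma=(\ell,-\ell)$ with $\ell=\max(2,|e|)$. Then (\ref{blocked}) gives $\nu_3=\la_4$ and $\nu_1=\max(\la_2,\ell)$. If $\ell>2$, then $\nu_1=\ell-\nu_3>\ell$. So $\nu_1=\max(\la_2,2)$ in all cases.

Let $m\geq4$. From (\ref{blocked}) we get $e=x_2+t\geq\frac12(x_2+y_2)$, so $\sigma_2\leq x_2<e$. By induction, no large predecessor of $\nu$ has second entry $e$. Such predecessors are the points of sum zero of a box. Its upper corner has sum $\nu_1+\dots+\nu_{m-2}+\min(\nu_{m-1},-2)\geq0$, and its lower corner has sum $2-\nu_1-\nu_3$. Hence $\nu_1+\nu_3\leq1$ and $\nu_3\leq-1$, so
\[0=|\nu|\leq1+e-(m-4)-2 .\]
This forces $\nu=(2,1,-1,-2)$ or $\nu=(3,1,-2,-2)$. In both cases induction lets us take $\sigma=(2,0,-2)$. Then (\ref{blocked}) gives $\nu_1=\la_2$, $\nu_4=\la_5=-2$ and $\nu_3=\la_4$.
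\end{proof}

\subsection{Thick weights}

We prove Theorem \ref{theo-main}(a) by induction on $d$. The case $d=3$ is Proposition \ref{prop-three}(a).

\subsubsection{Four strands}

Put $R^+_\la=\{\nu\in R_\la:\nu_2\geq1\}$. For $\nu\in R^+_\la$, a map $\phi:\hW_\la\to\hW_{\la'}$ restricts to $\alpha_\nu\id+\beta_\nu\theta$ on $\hW_\nu$. No weight with $\nu_2\geq1$ is adjacent to the dual of such a weight, so (\ref{twoterm}) holds for these weights. By Lemma \ref{lem-common}, either $\alpha=0$, or $R^+_\la=R^+_{\la'}$ and $\alpha$ is constant. The same applies to $\beta$, with $\la'^*$ in place of $\la'$.

\paragraph{Constituents.} Let $\la$ be any large weight, and take $\la'=\la$. If all elements of $R_\la$ are self-dual, then $\hW_\la$ is principal by (\ref{principal}). Otherwise we may assume $R^+_\la\neq\emptyset$, by duality. The maximum of $\nu_1$ on $R_\la^+$ is $\min(\la_1,-\la_4-1)$. So $\beta\neq0$ forces $\la_1=-\la_4$, that is, $\la=\la^*$. By Lemma \ref{lem-reach}, a map vanishing on the $\hW_\nu$ with $\nu\in R_\la^+$ is zero. Hence $\phi=\alpha\,\id+\beta\theta$. The constituents are therefore the principal ones and the \emph{odd} ones, which are the $(-1)$-eigenspaces of $\theta$.

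\paragraph{Isomorphisms.} The principal constituents are distinguished up to duality by Lemma \ref{lem-top}, or, for two self-dual weights, by their largest spin and $c$. The odd constituents of thin weights are isomorphic to principal ones by part (b).

There remains the odd constituent of $\la=(p,x,-x,-p)$ with $p>x\geq2$. Its restriction is $\bigoplus_{\nu\in R^+_\la}\hW_\nu$. Its largest spin is $p-1$, which together with $c$ distinguishes it from the other odd ones. Suppose it is isomorphic to $\hW_{\la'}^0$. By (\ref{principal}), $R_{\la'}$ has no self-dual element. So up to duality $\la_3'\geq1$, and $\la_1'=p-1$. The weight $(\la_1',\la_2',-\la_1'-\la_2')\in R_{\la'}$ must then precede $\la$, which gives $\la_2'=1$. Thus $\la'=\la(p+1,2,0)$, and $c(\la')=c((p,1,-1,-p))<c(\la)$. This is a contradiction, and the case $d=4$ is proved.

\subsubsection{At least five strands, with $\tp(\la)\geq3$}\label{subsec-generic}

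By duality we assume $\la_1\geq3$, $\la_2\geq2$ and $\la_d\leq-3$. Call a weight of length at least $3$ \emph{admissible} if its first entry is at least $2$, its second is at least $1$, its last is at most $-3$, and it is not of the form $(p,p,-p,-p)$. For $\nu$ admissible, let $B(\nu)$ be the box of the vectors which interlace $\nu$ and satisfy these three inequalities.

\begin{lemm}\label{lem-adm}
Let $\nu$ be admissible of length $m\geq4$.

(a) The lower corner of $B(\nu)$ has sum $\leq0$, and the upper corner has sum $\geq0$. If $\nu_2\geq2$, both inequalities are strict, unless $m=4$ and the lower corner is $(\nu_2,1,\nu_4)$ with sum zero.

(b) If $B(\nu)$ contains some $(p,p,-p,-p)$, then it contains two admissible weights.

In particular, $\nu$ has an admissible predecessor, and is the top row of a pattern whose row of length three is not self-dual.
\end{lemm}
\begin{proof}
The upper sum is $\nu_1+\dots+\nu_{m-2}+\min(\nu_{m-1},-3)$. It is positive if $\nu_{m-1}<0$, and is at least $\nu_1+\nu_2-3$ otherwise. If $\nu_2=1$, the lower sum is $3+\nu_4+\dots+\nu_m\leq0$. If $\nu_2\geq2$, it is $-\nu_1$ when $\nu_3\geq1$, and $1-\nu_1-\nu_3$ when $\nu_3\leq0$. In the last case we use
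\[2(\nu_1+\nu_3)\geq\nu_1+\dots+\nu_4=-(\nu_5+\dots+\nu_m).\]
It gives $\nu_1+\nu_3\geq2$ for $m\geq5$. For $m=4$ it gives $\nu_1+\nu_3\geq1$, since $\nu\neq(p,p,-p,-p)$.

In (b), $m=5$ and $\nu_2=-\nu_4=p$. The first and third entries can be raised by $-\nu_5\geq3$ in total. The second and fourth can be lowered by $\min(-\nu_5-1,\nu_1)\geq2$ in total. Two successive moves give two admissible weights.
\end{proof}

Let $\phi:\hW_\la\to\hW_{\la'}$ be a module map. For thick $\nu\in R_\la$, the induction hypothesis gives $\phi=\alpha_\nu\id+\beta_\nu\theta$ on $\hW_\nu$, and similarly for the adjoint of $\phi$. If $\nu$ is admissible, these coefficients are unique, with the convention that a term whose target is absent has coefficient zero.

Let $\Sigma$ be the set of admissible $\sigma$ of length $d-2$ with $\la_{i+2}\leq\sigma_i\leq\la_i$. It is non-empty by Lemma \ref{lem-adm}. For $\sigma\in\Sigma$, all points of $\cS(\la,\sigma)$ are admissible, and the maximum of $\nu_2$ on it is at least $\frac12(x_2+y_2)\geq\frac32$. Complete $\sigma$ to a pattern which is not self-dual. The block of $\phi$ which preserves this pattern satisfies the hypotheses of Lemma \ref{lem-slice}(b). So $\alpha_\nu$ takes a single value $\alpha(\sigma)$ on the thick points of the slice. If $\alpha(\sigma)\neq0$, then $\la$ and $\la'$ have the same slice over $\sigma$, with the same $t$. Applying this to $\theta\phi$ defines $\beta(\sigma)$.

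\paragraph{Step 1: $\alpha$ and $\beta$ are constant on $\Sigma$.} Two adjacent elements $\sigma$ and $\sigma+\ep_a-\ep_b$ of $\Sigma$ have slices with a common point. Indeed, the intersection of the two boxes is non-empty. Its lower sum exceeds $-t$ by at most one, and only if $x_a=\sigma_a<y_a$, in which case $t\geq1$. The upper sum is treated dually. The common point is thick if one of the two weights has second entry at least $2$. It thus suffices to connect $\Sigma$ by such pairs.

Let $\Sigma'$ be defined like $\Sigma$, but allowing $(p,p,-p,-p)$. If $d=5$ and $\la_5=-3$, then $\Sigma=\{(2,1,-3)\}$ and there is nothing to prove. Otherwise we claim that $\Sigma'$ contains some $\tau$ with $\tau_2\geq2$. For this we need
\[\max(2,\la_3)+\max(2,\la_4)+\la_5+\dots+\la_d\leq0 .\]
This is clear if $\la_4\geq2$. If $\la_3\leq2$, the sum is $4+\la_5+\dots+\la_d=4-(\la_1+\dots+\la_4)$. The second expression is negative when $\la_4\geq0$, and the first is at most $0$ when $\la_4<0$. Finally let $\la_3\geq3$ and $\la_4\leq1$. A positive sum would give $\la_1+\la_2+\la_4\leq1$, hence $\la_4\leq-5$ and $\la_3\geq-1-\la_4$. Then $\la_1+\la_2+\la_4\geq2\la_3+\la_4\geq3$, which is absurd.

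From any $\sigma\in\Sigma'$ we move towards $\tau$ as follows. Lower the last entry which is too large. Raise the second entry if it equals $1$, and otherwise raise the first entry which is too small. These moves stay in $\Sigma'$, and after the first one the second entry is at least $2$.

A visit to $(p,p,-p,-p)$ can be bypassed. Its neighbours in $\Sigma'$ are obtained by adding $\ep_a-\ep_b$, with $a$ in a subset of $\{1,3\}$ and $b$ in a subset of $\{2,4\}$. So they are connected to each other, and they have second entry at least $p-1\geq2$.

\paragraph{Step 2: if $\alpha\neq0$, then $\la'=\la$.} Suppose $\la'\neq\la$. Fix an admissible $\nu\prec\la$ with $\nu_2\geq2$. For each admissible $\sigma\prec\nu$, the two boxes over $\sigma$ are different, but have the same slice and the same $t$.

Call an index $i$ \emph{long} if $y_i-x_i>t$. A box has at most one long index. Let $\rho_i$ be the length of the range of the $i$-th coordinate on the slice. If $i$ is not long, this range is $[x_i,y_i]$. If $i$ is long, it has the same centre as $[x_i,y_i]$, and $\rho_i=\sum_{j\neq i}\rho_j$. A long index exists exactly when $\sum\rho_j<2t$. So the slice, $t$ and the long index determine the box.

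Our two boxes therefore have different long indices, say $i<i'$ in some order. All their other intervals are reduced to the points $\nu_j$. At each of $i$ and $i'$, one interval is obtained from the other by extending both ends by the same $s\geq1$. In particular
\begin{equation}\label{strict}
\sigma_{j-1}>\nu_j>\sigma_j\qquad\text{for }j=i,i' .
\end{equation}
The function $z\mapsto\#\{j:\la_j\geq z\}-\#\{j:\la'_j\geq z\}$ on $\mathbb{Z}$ is non-zero exactly on the four disjoint pieces $(x,x+s]$ and $(y-s,y]$ of the two long intervals $[x,y]$. It determines these intervals and $s$, and its sign tells which interval belongs to $\la$. So $\la$, $\la'$ and $\nu$ determine the multiset $\la\cup\sigma$. Hence $\nu$ has only one admissible predecessor $\sigma$.

On the other hand, (\ref{strict}) shows that $B(\nu)$ has two sides of positive length. One is the side $i'-1$. The other is the side $i$ if $i<i'-1$, the side $i-1$ if $i=i'-1\geq2$, and the side $2$ if $(i,i')=(1,2)$. By Lemma \ref{lem-adm}, $\nu$ has two admissible predecessors, unless $m=4$ and $\sigma=(\nu_2,1,\nu_4)$. In that case (\ref{strict}) gives $(i,i')=(1,3)$. Then $\sigma_2<\nu_2=x_2=x_2'$, so $y_3=\sigma_2=y_3'$. This contradicts $y_3\neq y_3'$, and proves Step 2.

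Applied to $\theta\phi$, Step 2 shows that $\beta\neq0$ implies $\la'=\la^*$. Thus $\phi-\alpha\,\id-\beta\theta$ is a module map, and it kills $\hW_\nu$ for every thick admissible $\nu\prec\la$. The next step, applied to the orthogonal complement of its kernel, shows that it is zero.

\paragraph{Step 3: every non-zero submodule $M$ meets a thick admissible weight.} Suppose not. By Lemma \ref{lem-reach}, $M$ meets some $\nu$ with $\nu_2\geq2$. So $\nu_m=-2$, or $\nu=(p,p,-p,-p)$ with $p\geq3$. By the induction hypothesis, the projector onto $\hW_\nu+\hW_{\nu^*}$ is isotypic, so it preserves $M$. If $\nu\neq\nu^*$, the projection of $M$ to $\hW_\nu$ is surjective.

Let $\nu=(p,p,-p,-p)$ with $p\geq3$. Its only predecessor is $\sigma=(p,0,-p)$. In the box over $\sigma$, the point $\nu$ is at the lower end of the sides $1,3$ and at the upper end of the sides $2,4$. As $t=\la_1+\min(\la_3,0)>0$, it has a neighbour in the slice. This neighbour is thick and admissible. Applying $K$ to a non-zero vector of $M\cap\hW_\nu$ shows that $M$ meets it.

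Let $\nu_m=-2$. There is a least $a<m$ with $\nu_a<\la_a$. Otherwise $\la_m+\la_d=-2$, so $\la_m\geq1$, and $\la_1+\dots+\la_{m-1}=2$ is impossible. The weight $\tilde\nu=\nu+\ep_a-\ep_m$ precedes $\la$, and is thick and admissible. We can find $w\in M\cap(\hW_\nu+\hW_{\nu^*})$ with a non-zero coordinate at a pattern through $\nu$ and some $\sigma\prec\tilde\nu$. If $a=1$, any $\sigma\prec\nu$ will do. If $a>1$, then $\nu_1\geq3$, so $\nu\neq\nu^*$, and we use Lemma \ref{lem-common}.

The vector $Kw$ has a non-zero component at $\tilde\nu$, unless $M$ also meets $\nu^*\neq\nu$ and $\nu^*$ is adjacent to $\tilde\nu$. In the latter case $\nu^*_m=-2$ is excluded by (\ref{gap}), since $c(\nu^*)=c(\nu)$. So $\nu^*_m\leq-3$, $\nu^*_2\geq1$ and $\nu_1^*=2$, and $\nu^*$ is itself thick and admissible. Each case is a contradiction.

\subsubsection{At least five strands, with $\tp(\la)=2$}

Suppose that a constituent of $\hW_\la$ embeds in $\hW_{\la'}$. By Section \ref{subsec-generic}, $\la'$ cannot be thick with $\tp(\la')\geq3$. If $\la'$ is thin, part (b) lets us replace it by a thin weight with $\tp(\la')=2$. So it suffices to treat the case $\tp(\la')=2$.

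If $\la_1\neq-\la_d$ or $\la_1'\neq-\la_d'$, Lemma \ref{lem-top} concludes. Otherwise all entries of $\la$ and $\la'$ lie in $[-2,2]$. By skew Howe duality \cite{How95}, the $W_\la$ with this property are the multiplicity spaces of $SL_4$ in $(\bigwedge^2\C^4)^{\otimes d}$. Thus $\cB$ acts as the centraliser of $SO_6$ in $(\C^6)^{\otimes d}$.

The operator $\kappa_{ij}$ has three distinct eigenvalues on $\C^6\otimes\C^6$, so it generates the flip and the contraction. By Brauer's theorem \cite{Bra37}, $\cA$ acts as the centraliser of $O_6$. Hence each $\cA$-map is the sum of a $\cB$-map and of a $\cB$-map twisted by conjugation by an element of $O_6\setminus SO_6$.

This conjugation is $\Theta$. Indeed, both fix $\cA$. On three strands, both act as the only non-trivial automorphism fixing $\cA$, which exchanges the blocks $(2,-1,-1)$ and $(1,1,-2)$. They therefore agree by Proposition \ref{prop-three}(b). The twisted maps are thus multiples of $\theta$, and Theorem \ref{theo-main} is proved.\qed

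\subsection{The Kwon--Lusztig conjecture}

By \cite{MT05}, $\theta$ is a scalar on $W_\la$ exactly for the weights
\begin{equation}\label{list}
(p,0,\dots,0,-p),\qquad(1^r,0,\dots,0,(-1)^r),\qquad(p,p,-p,-p).
\end{equation}
Theorem \ref{theo-main} and (\ref{heckebound}) give the following criterion. For each $d$ it covers all but finitely many weights.

\begin{coro}
Let $c(\la)>2d(d-1)$. The braid group representation on $W_\la$ is reducible if and only if one of the following holds:
\begin{itemize}
\item $\la$ is self-dual and is not in the list (\ref{list});
\item $\la_2=1$ and $\la_{d-1}=-1$.
\end{itemize}
\end{coro}

\begin{rema}
Every simple $S_d$-module occurs as some $W_\la=W_\la^H$, with $\la+(1^d)$ a partition of $d$. So Theorem \ref{theo-main} lists all the simple modules occurring in $\bigoplus_\la W_\la$, even though it leaves the multiplicities in the Hecke parts undetermined.
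\end{rema}

\section{Application to Schur--Weyl duality}\label{sec-SW}

In this section $\mu=(k,\dots,k)$ and $d\geq3$.

\subsection{The Zariski closure}

Let $M$ run over the isomorphism classes of simple $\cA$-modules occurring in the representations of $H^\mu(S_n)$. Call $M$ \emph{quadratic} if at most two spins occur in it. A braid generator then satisfies a quadratic relation on $M$, which is the situation of \cite{FLW02,Mar07}.

\begin{theo}\label{theo-Zariski}
The Zariski closure of the braid group in $\prod_MGL(M\otimes\Bbbk)$ contains the product of the groups $SL(M\otimes\Bbbk)$ over all non-quadratic $M$.
\end{theo}
\begin{proof}
By Proposition \ref{prop-DK}, it suffices to prove that $[\fL,\fL]$ contains each $\mathfrak{sl}(M)$ as a factor acting trivially on the other modules. The Lie algebra $\fL$ is reductive, since its generators are self-adjoint. Fix a non-quadratic $M$. Let $\fs$ be the image of $[\fL,\fL]$ in $\End(M)$, and let $P_\ell$ be the spectral projectors of $\kappa_{12}$.

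Each $\kappa_{ij}$ either commutes with $\kappa_{12}$ or changes the spin by at most one. So the spins in $M$ form an interval. The gaps $2(\ell+1)$ between consecutive eigenvalues are distinct. Hence the elements $P_{\ell\pm1}\kappa_{ij}P_\ell$ and $\sum_\ell P_\ell\kappa_{ij}P_\ell$ lie in the image of $\fL$. They generate it, and they are eigenvectors of every $\mathrm{ad}\,P_{\ell'}$. So the $P_\ell$ normalise $\fs$. As $M$ is irreducible, $P_\ell\in\fs+\C$.

Write $M$ as a tensor product over the simple factors of $\fs$. Modulo scalars, an element with two eigenvalues lies in a single factor. Orthogonal non-zero projectors lie in the same factor. So $\kappa_{12}$ lies in one factor, and by conjugation under $S_d$ so does each $\kappa_{ij}$. Two of these with a common index do not commute, since otherwise all would commute and $M$ would have dimension one. Hence $\fs$ is simple.

Group the $P_\ell$ into three non-zero projectors $p_1,p_2,p_3$, and put $\fs_{ij}=p_i\fs p_j\subset\fs$ for $i\neq j$. Let $\{i,j,l\}=\{1,2,3\}$. The eigenspaces $\pm1$ of $\mathrm{ad}\,p_l$ generate a non-zero ideal, hence all of $\fs$. This gives
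\[\fs_{ij}=[\fs_{il},\fs_{lj}]=\fs_{il}\fs_{lj},\qquad\text{and so}\qquad\fs_{ij}\fs_{ji}\fs_{ij}=\fs_{ij}\fs_{ji}\fs_{il}\fs_{lj}\subset\fs_{ij}.\]
Therefore every product of off-diagonal blocks going from $j$ to $i$ lies in $\fs_{ij}$. These blocks generate $\End(M)$ by Burnside's theorem. So $\fs_{ij}=p_i\End(M)p_j$, and $\fs=\mathfrak{sl}(M)$.

Suppose that the corresponding simple factor of $[\fL,\fL]$ acts non-trivially on $M'$. The operator $\mathrm{ad}\,\kappa_{12}$ has two distinct positive eigenvalues on this factor, so $M'$ is not quadratic. Then $M'$ is isomorphic to $M$ or to its dual as a module over $\fL$, up to shifting the $\kappa_{ij}$ by scalars. The gaps between consecutive eigenvalues increase and determine the spins. This excludes the dual and makes the shifts zero. So $M'\cong M$.
\end{proof}

For $N=2$, the theorem applies to the braid representations underlying the coloured Jones polynomials.

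\subsection{Generation of the centraliser by $R$-matrices}

\begin{theo}\label{theo-FFT}
Let $N\geq3$ and $k\geq2$. Over $\C(q)$, the $R$-matrices generate $\End_{U_q(gl_N)}\bigl((S_q^kV)^{\otimes d}\bigr)$ in each of the following cases:
\[k=2,\ \ d>\tbinom{N+1}{2};\qquad\qquad k=3,\ \ d\geq3N;\qquad\qquad k\geq4,\ \ d>2N .\]
They do not generate it when $d=2N$, nor when $k=2$ and $d=\binom{N+1}{2}$.
\end{theo}
\begin{proof}
Generation is a rank condition, so we may extend scalars to $\Bbbk$. We must decide whether the $W_\la$ are simple and pairwise non-isomorphic, where $\la=\pi-(k^d)$ and $\pi$ runs over the partitions of $kd$ with at most $N$ rows.

In all three cases $d>2N$, so more than $N$ entries of $\la$ equal $-k$. Hence $\la$ is large and thick, and $\la^*$ is not in the family. By Theorem \ref{theo-main}, it remains to show that $W_\la^H=0$. The Cauchy--Schwarz and Chebyshev inequalities give
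\[c(\la)=\sum_i\pi_i^2-k^2d+\sum_i\pi_i(d+1-2i)\geq\frac{dk(k+N)(d-N)}{N}.\]
By (\ref{heckebound}), it suffices that $k(k+N)(d-N)>2N(d-1)$. For $k=2$ this says $2d>N(N+1)$. For $k=3$ it says $d(N+9)>N(3N+7)$. For $k\geq4$ it follows from $2(d-N)>d-1$.

If $d=2N$, the family contains the self-dual weight $(k^N,(-k)^N)$. It is not in the list (\ref{list}), so $W_\la$ is reducible. Now let $k=2$ and $d=\binom{N+1}2$. The line $\bigwedge^d(S^2\C^N)$ has spin $1$ on every pair of factors. It gives a non-zero Hecke part for the large weight $((N-1)^N,(-2)^{d-N})$, so $W_\la$ is again reducible.
\end{proof}

For fixed $N$, $k$ and $d$ in the stated ranges, generation therefore holds for all but finitely many complex values of $q$.

\end{document}
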